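\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\bsf{{\boldsymbol f}}
\def\bsg{{\boldsymbol g}}
\def\ov{\overline}
\def\wh{\widehat}
\def\qr#1{{{#1}{}^{\scriptscriptstyle\square}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\gran}{gn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{chunk}[Theorem]{}
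\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

\begin{document}

\title[Granularity of Betti sequences]
{Granularity of Betti sequences \\ via Tate's resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a complete intersection local ring, the even and the odd Betti numbers of a finitely
generated module eventually follow two polynomials. A theorem of Avramov, Packauskas, and
Walker, and of Avramov, Seceleanu, and Yang, bounds the degree of their difference in terms
of the quadratic relations of the associated graded ring. We give a short proof whose only
input beyond textbook commutative algebra is Tate's resolution of the residue field. The same
resolution shows that over every complete intersection the bound is attained by a module
annihilated by the square of the maximal ideal. This answers a question of Avramov,
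Seceleanu, and Yang.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
  \label{S:intro}

Let $R$ be a noetherian local ring with maximal ideal $\fm$ and residue field $k$, and let
$M$ be a finite (that is, finitely generated) $R$-module. The subject of this note is the
sequence of \emph{Betti numbers} $\beta^R_i(M):=\rank_k\Tor^R_i(k,M)$ and its generating
function, the \emph{Poincar\'e series} $P^R_M:=\sum_{i\ge0}\beta^R_i(M)z^i$.

Suppose that $R$ is a \emph{complete intersection} (\emph{c.i.}), so that its completion is a
quotient of a regular local ring by a regular sequence. By work of Gulliksen \cite{Gu}, for
large $i$ the number $\beta^R_i(M)$ is the value at $i$ of a polynomial
$\beta_{\mathsf{even}}$ or $\beta_{\mathsf{odd}}$, according to the parity of $i$. Avramov
\cite{Av1} showed that the two polynomials share their leading term. To measure how far the
agreement extends, Avramov, Seceleanu, and Yang \cite{ASY} introduced the \emph{granularity}
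  \[
\gran_R(M):=\deg(\beta_{\mathsf{even}}-\beta_{\mathsf{odd}})+1\,,
\quad\text{where}\quad \deg(0):=-1\,.
  \]
They compared it to the \emph{quadratic codimension} $\codim\qr R$, which is the height of the
ideal generated by the quadrics in the kernel of $\Sym_k(\fm/\fm^2)\to\gr_{\fm}R$.
Our purpose is to give a simple proof of their main result, \cite[Theorem 1.1]{ASY}.

\begin{Theorem}[Contained in Theorem \ref{thm:bound}]
  \label{thm:bound-I}
If $R$ is a c.i.\ local ring and $M$ is a finite $R$-module, then
  \[
\gran_R(M)\le\max\{\codim R-\codim\qr R-1\,,\,0\}\,.
  \]
\end{Theorem}

The case $\codim R=\codim\qr R$ is due to Avramov \cite{Av2}. As recounted in \cite{ASY}, the
authors of that paper first settled the case when the two codimensions differ by one, and
Avramov, Packauskas, and Walker then obtained the general statement. The latter work is known
to us only through that account and the announcement \cite{APW}, so we cannot compare
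arguments with it or exclude an overlap.

The proof in \cite{ASY} presents $R$ as a quotient of a c.i.\ ring of minimal multiplicity and
removes the remaining relations one at a time. Each intermediate ring has to be generic in two
ways, arranged through semicontinuity of fiber dimension and through the associated primes of
$\Ext_R(M,k)$ over the ring of cohomology operators. The induction starts from Avramov's
theorem and from results on linearity defect by Herzog and Iyengar \cite{HI} and by
\c Sega \cite{Se}.

The proof below uses none of these tools, nor Gulliksen's theorem. Factoring out linear
parameters makes $R$ artinian. Then $M$ is an iterated extension of copies of $k$, and each
extension changes the Poincar\'e series by $P^R_k$, which has no pole at $-1$, and by a
correction term divisible by $1+z$. The correction comes from a subspace of $\Ext_R(k,k)$ that
is stable under operators visible on Tate's resolution of $k$. An Euler characteristic shows
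that the Hilbert series of such a subspace has a pole of order at most
$\codim R-\codim\qr R$ at $-1$. The factor $1+z$ lowers that order by one.

The operators are not new: they realize Sj\"odin's description \cite{Sj} of $\Ext_R(k,k)$ as a
graded Clifford algebra. The Euler characteristic argument is an elementary piece of the
duality between such algebras and complete intersections of quadrics; see \cite{BEH}.
Remark \ref{rem:sources} has further attributions.

Tate's resolution also yields a converse, which is not needed for Theorem \ref{thm:bound-I}.

\begin{Theorem}[Theorem \ref{thm:attained}]
  \label{thm:attained-I}
Every c.i.\ local ring $R$ has a finite module $L$ with $\fm^2L=0$ and
$\gran_R(L)=\max\{\codim R-\codim\qr R-1\,,\,0\}$.
\end{Theorem}

Both parts of \cite[Question 1.5]{ASY} therefore have positive answers. Equality was obtained in
\cite[Theorem 1.3]{ASY} over specially constructed rings, by means of cyclic modules. Our
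modules need not be cyclic, and we leave the following point open.

\begin{Question}
Does every c.i.\ local ring have a cyclic module whose granularity equals the bound in
Theorem \ref{thm:bound-I}?
\end{Question}

\section{Poincar\'e series and Tate's resolution}
  \label{S:prelim}

This section fixes notation and records the standard facts that are used later. The Hilbert
series of a graded $k$-vector space $V$ is denoted by $H_V$.

\begin{chunk}
  \label{ch:pole}
Assume $(1-z^2)^cP^R_M\in\ZZ[z]$ for some $c\ge0$. Partial fractions provide $u,v\in\QQ[x]$
with $\beta^R_i(M)=u(i)+(-1)^iv(i)$ for $i\gg0$, and $\deg(v)+1$ is the order of the pole of
$P^R_M$ at $-1$; we take that order to be $0$ when there is no pole. Since
$\beta_{\mathsf{even}}-\beta_{\mathsf{odd}}=2v$, the order of the pole equals $\gran_R(M)$.
\end{chunk}

\begin{chunk}
  \label{ch:les}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of finite $R$-modules. Let $w_i$ be the rank
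of the connecting map $\Tor^R_{i+1}(k,M'')\to\Tor^R_i(k,M')$ and put $w:=\sum_iw_iz^i$.
Counting ranks in the long exact sequence gives
  \begin{equation}
    \label{eq:les}
P^R_M=P^R_{M'}+P^R_{M''}-(1+z)w\,.
  \end{equation}
Moreover, the cokernel of $\Tor^R(k,M)\to\Tor^R(k,M'')$ has Hilbert series $zw$.
\end{chunk}

\begin{chunk}
  \label{ch:pres}
Completion changes neither Betti numbers nor the associated graded ring. Thus, when $R$ is c.i.\
we may assume $R=P/(\bsf)$, where $(P,\fp,k)$ is a regular local ring and
$\bsf=f_1,\dots,f_c$ is a $P$-regular sequence in $\fp^2$; here $c=\codim R$.

Choose a regular system of parameters $x_1,\dots,x_e$ of $P$ and write
  \[
f_j=\sum_{h,i=1}^eb_{hij}\,x_hx_i\quad\text{with}\quad b_{hij}\in P\,.
  \]
Set $B:=\gr_{\fp}P=k[X_1,\dots,X_e]$, where $X_i$ is the class of $x_i$. The class of $f_j$ in
$B_2=\fp^2/\fp^3$ is $g_j:=\sum_{h,i}b_{hij}X_hX_i$, which may be zero. The quadrics in the
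kernel of $B\to\gr_{\fm}R$ form the space $((\bsf)+\fp^3)/\fp^3$, and this space is spanned by
$\bsg:=g_1,\dots,g_c$. Hence
  \[
q:=\codim\qr R=\height(\bsg)\le c\,.
  \]
\end{chunk}

\begin{chunk}
  \label{ch:tate}
Let $R=P/(\bsf)$ be as in \ref{ch:pres}. Let $G$ be the graded free $R$-module with basis
$\{\omega Y^{(\alpha)}\}$, where $\omega$ runs through the $2^e$ monomials of an exterior algebra
on $y_1,\dots,y_e$ and $\alpha$ through $\NN_0^c$; the degree of $\omega Y^{(\alpha)}$ is
$\deg\omega+2|\alpha|$. Define $R$-linear endomorphisms of $G$ as follows:
  \begin{itemize}
  \item $\lambda_i$ multiplies $\omega$ on the left by $y_i$;
  \item $\iota_i$ applies to $\omega$ the contraction $\partial/\partial y_i$;
  \item $\tau_j$ lowers $\alpha_j$ by one, and gives zero if $\alpha_j=0$.
  \end{itemize}
The maps $\tau_j$ commute with all of these operators. With $[u,v]:=uv+vu$, one has
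  \begin{equation}
    \label{eq:rel}
\iota_i^2=\lambda_i^2=[\iota_h,\iota_i]=[\lambda_h,\lambda_i]=0
\quad\text{and}\quad
[\iota_h,\lambda_i]=\begin{cases}1&\text{if } h=i\,;\\0&\text{if } h\ne i\,.\end{cases}
  \end{equation}

Tate \cite[Theorem 4]{Ta} proved that $G$ is a free resolution of $k$ over $R$, with differential
  \begin{equation}
    \label{eq:diff}
\partial=\sum_hx_h\rho_h\,,\quad\text{where}\quad
\rho_h:=\iota_h+\sum_{i,j}b_{hij}\lambda_i\tau_j\,.
  \end{equation}
(In his notation, the $Y_j$ are divided power variables, $\partial y_i=x_i$, and
$\partial Y_j=\sum_{h,i}b_{hij}x_hy_i$.) As $\partial(G)\subseteq\fm G$, the space
$T:=G\otimes_Rk$ equals $\Tor^R(k,k)$, and so
  \begin{equation}
    \label{eq:Pk}
P^R_k=\frac{(1+z)^e}{(1-z^2)^c}=\frac{(1+z)^{e-c}}{(1-z)^c}\,.
  \end{equation}
\end{chunk}

\section{Clifford modules}
  \label{S:clifford}

We first bound the denominators of the Hilbert series of certain graded modules, and then show
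that Tate's resolution produces modules of that kind. Unadorned tensor products are taken
over $k$.

\begin{chunk}
  \label{ch:clifford}
Let $B=k[X_1,\dots,X_e]$ be a standard graded polynomial ring, $\bsg=g_1,\dots,g_c$ any sequence
in $B_2$, and $S=k[\chi_1,\dots,\chi_c]$ a polynomial ring with $\deg\chi_j=2$.

A \emph{Clifford module} for $\bsg$ is a finite graded $S$-module $E=\bigoplus_{n\ge0}E^n$,
together with an $(S\otimes B)$-linear endomorphism $\delta$ of $E\otimes B$ such that
  \[
\delta(E^n\otimes B_s)\subseteq E^{n+1}\otimes B_{s+1}
\quad\text{and}\quad
\delta^2=\sum_{j=1}^c\chi_j\otimes g_j\,.
  \]
\end{chunk}

\begin{Proposition}
  \label{prop:hilbert}
Assume that $k$ is infinite and set $q:=\height(\bsg)$.

If $E$ is a Clifford module for $\bsg$, then $(1-z)^c(1+z)^{c-q}H_E$ lies in $\ZZ[z]$.
\end{Proposition}

\begin{proof}
The ring $B/(\bsg)$ has a system of parameters consisting of $e-q$ linear forms. Reducing $B$,
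$\bsg$, and $\delta$ modulo these forms changes neither $q$ nor $E$, so we may assume $e=q$. By
prime avoidance, the $k$-span of $\bsg$ contains a $B$-regular sequence of length $q$. An
invertible linear change of the $g_j$, paired with the dual change of the $\chi_j$, preserves
$\sum_j\chi_j\otimes g_j$. Thus we may also assume that $g_1,\dots,g_q$ is $B$-regular. We now
induce on $c\ge q$.

Suppose $c=q$. The ring $A:=B/(\bsg)$ has Hilbert series $(1+z)^q$, and $\delta$ makes
$E\otimes A$ a complex of $S$-modules. We claim that each $\chi_j$ annihilates its homology. A
cycle is represented by some $u\in E\otimes B$ with $\delta u=\sum_jg_jv_j$ and
$v_j\in E\otimes B$. Applying $\delta$ once more gives
  \[
\sum_jg_j(\chi_ju-\delta v_j)=0\,.
  \]
As $\bsg$ is regular and $E\otimes B$ is free over $B$, each $\chi_ju-\delta v_j$ lies in
$(\bsg)(E\otimes B)$. So $\chi_ju$ represents a boundary, as claimed.

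Since $E\otimes A$ is finite over $S$, its homology has finite rank over $k$. Consequently, for
$n\gg0$ its direct summand
  \[
0\to E^n\otimes A_0\to E^{n+1}\otimes A_1\to\cdots\to E^{n+q}\otimes A_q\to0
  \]
is exact, whence $\sum_s(-1)^s\binom qs\rank_kE^{n+s}=0$. Up to sign, this sum is the
coefficient of $z^{n+q}$ in $(1-z)^qH_E$, so that series is a polynomial.

Suppose $c>q$. The kernel $E'$ and the cokernel $E''$ of multiplication by $\chi_c$ on $E$, with
the maps induced by $\delta$, are Clifford modules for $g_1,\dots,g_{c-1}$. The induction
hypothesis applies to them, and $(1-z^2)H_E=H_{E''}-z^2H_{E'}$ holds.
\end{proof}

\begin{Lemma}
  \label{lem:coker}
Let $R=P/(\bsf)$ and $\bsg$ be as in \emph{\ref{ch:pres}}, and let $M\to k$ be an $R$-linear map.
The graded $k$-dual $E$ of the cokernel of $\Tor^R(k,M)\to\Tor^R(k,k)$ is a Clifford module
for $\bsg$.
\end{Lemma}

\begin{proof}
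For $1\le l\le e$ define an endomorphism of $G$ of degree $-1$ by
  \[
\sigma_l:=\iota_l-\sum_{h,j}b_{hlj}\lambda_h\tau_j\,.
  \]
From \eqref{eq:rel} we get $[\rho_h,\sigma_l]=-\sum_jb_{hlj}\tau_j+\sum_jb_{hlj}\tau_j=0$. By
\eqref{eq:diff}, each $\sigma_l$ anticommutes with $\partial$ and each $\tau_j$ commutes with it.
These operators therefore act on $\Tor^R(k,M)=\operatorname{H}(G\otimes_RM)$, naturally in $M$.
In particular, they preserve the image of $\Tor^R(k,M)$ in $T$, so their transposes preserve its
annihilator $E$ in the graded dual $T^*$.

On $T\otimes B$ one has $\sum_l\sigma_l\otimes X_l=u-v$, with $u:=\sum_l\iota_l\otimes X_l$ and
$v:=\sum_{h,l,j}b_{hlj}\lambda_h\tau_j\otimes X_l$. The relations \eqref{eq:rel} give
$u^2=0=v^2$ and $[u,v]=\sum_j\tau_j\otimes g_j$, whence
  \begin{equation}
    \label{eq:square}
\Big(\sum_l\sigma_l\otimes X_l\Big)^2=-\sum_j\tau_j\otimes g_j\,.
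  \end{equation}

Let $\chi_j$ act on $T^*$ as the transpose $-\tau_j^*$, and put
$\delta:=\sum_l\sigma_l^*\otimes X_l$. This map is $S$-linear, and transposing \eqref{eq:square}
yields $\delta^2=\sum_j\chi_j\otimes g_j$. Finally, the $S$-module $T^*$ is generated by the $2^e$
functionals dual to the elements $\omega Y^{(0)}$, so its submodule $E$ is finite.
\end{proof}

\begin{remark}
  \label{rem:sources}
The space $T^*$ is $\Ext_R(k,k)$, and \eqref{eq:square} encodes the relations of that algebra
found by Sj\"odin \cite{Sj}; see also \cite[Section 10.2]{Av3}. The $\tau_j$ are the operators of
Gulliksen \cite{Gu} and Eisenbud \cite{Ei} on the resolution $G$.

The case $c=q$ of Proposition \ref{prop:hilbert} is known through Koszul duality: the graded
Clifford algebra of a regular sequence of $q$ quadrics in $q$ variables has finite global
dimension and Hilbert series $(1-z)^{-q}$. See \cite{BEH} for that duality and \cite{Ku} for a
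recent treatment of these algebras. The direct argument given above borrows the cancellation of a
regular sequence from \cite[Section 1]{Ei}, and the complex $E\otimes A$ is modeled on the linear
part of a minimal resolution, as used in \cite{HI}.
\end{remark}

\section{The bound on granularity}
  \label{S:bound}

We prove Theorem \ref{thm:bound-I} by exhibiting a common denominator for all Poincar\'e series.

\begin{Theorem}
  \label{thm:bound}
Let $R$ be a c.i.\ local ring, and set $c:=\codim R$, $q:=\codim\qr R$, and
  \[
p:=(1-z)^c(1+z)^{\max\{c-q-1,\,0\}}\,.
  \]
For every finite $R$-module $M$ one has $p\cdot P^R_M\in\ZZ[z]$, and hence
  \[
\gran_R(M)\le\max\{c-q-1\,,\,0\}\,.
  \]
\end{Theorem}

\begin{proof}
By \ref{ch:pole}, it suffices to prove the first assertion. We may assume $R=P/(\bsf)$ as in
\ref{ch:pres}. We may also assume that $k$ is infinite, because flat base change along
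$P\to P[t]_{\fp P[t]}$ preserves $c$, $q$, and Betti numbers. We induce on $\dim R=e-c$.

\emph{Suppose $\dim R=0$.} Here $P^R_k=(1-z)^{-c}$, by \eqref{eq:Pk}, so $p\cdot P^R_k$ is a
polynomial. We argue by induction on the length of $M$, the case $M=0$ being trivial. For $M\ne0$
choose an exact sequence $0\to M'\to M\to k\to0$. Formula \eqref{eq:les} gives
  \[
p\cdot P^R_M=p\cdot P^R_{M'}+p\cdot P^R_k-(1+z)p\cdot w\,.
  \]
The first two terms on the right are polynomials. By \ref{ch:les} and Lemma \ref{lem:coker}, the
series $zw$ is the Hilbert series of a Clifford module for $\bsg$. As $(1+z)p$ is divisible by
$(1-z)^c(1+z)^{c-q}$, Proposition \ref{prop:hilbert} shows that the last term is a polynomial
as well.

\emph{Suppose $\dim R>0$.} We have $\dim B/(\bsg)=e-q\ge e-c>0$, so each minimal prime of
$(\bsg)$ meets $B_1$ in a proper subspace. Since $R$ is Cohen--Macaulay, $\fp$ is not an
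associated prime of the $P$-module $R$. By Nakayama's Lemma, the image in $B_1=\fp/\fp^2$ of each
associated prime is also a proper subspace. As $k$ is infinite, there exists $x\in\fp$ whose
class $X\in B_1$ lies in none of these finitely many subspaces.

The element $x$ is $R$-regular, the ring $\ov P:=P/(x)$ is regular, and $\ov R:=R/xR$ is the
quotient of $\ov P$ by the regular sequence $\bsf$. The quadrics attached to this presentation
are the images of $\bsg$ in $B/(X)$. They generate an ideal of height $q$, because
$\dim B/(\bsg,X)=e-q-1$. Thus $\ov R$ has the same invariants $c$ and $q$ as $R$, and it has
smaller dimension.

The first syzygy $N$ of $M$ is contained in a free module, so $x$ is $N$-regular. A minimal
resolution of $N$ therefore reduces modulo $x$ to a minimal resolution of $N/xN$ over $\ov R$.
This gives
  \[
P^R_M=\beta^R_0(M)+zP^R_N=\beta^R_0(M)+zP^{\ov R}_{N/xN}\,,
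  \]
and the induction hypothesis completes the proof.
\end{proof}

\section{The bound is always attained}
  \label{S:attained}

In this section \eqref{eq:les} is used in the opposite direction: we look for connecting maps
whose series $w$ have a pole of the largest possible order.

\begin{Theorem}
  \label{thm:attained}
Let $(R,\fm,k)$ be a c.i.\ local ring, $c:=\codim R$, and $q:=\codim\qr R$.

There exists a finite $R$-module $L$ with $\fm^2L=0$ and $\gran_R(L)=\max\{c-q-1\,,\,0\}$.
\end{Theorem}

The proof is given in \ref{ch:pfattained}. The modules annihilated by $\fm^2$ are the same over
$R$ and over $\wh R$, so we assume $R=P/(\bsf)$ and use the notation of \ref{ch:pres} and
\ref{ch:tate}. The candidates for $L$ are made from pairs of consecutive components of the
quadratic ring.

\begin{chunk}
  \label{ch:modules}
Put $A:=B/(\bsg)$ and $a_s:=\rank_kA_s$, and consider the endomorphism
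$d:=\sum_h\rho_h\otimes X_h$ of $T\otimes A$. The computation that led to \eqref{eq:square} gives
$d^2=\sum_j\tau_j\otimes g_j$, which is zero on $T\otimes A$. Set $w^{(-1)}:=0$ and
  \[
w^{(s)}:=\sum_{i\ge0}\rank_k\big(d\colon T_{i+1}\otimes A_s\to T_i\otimes A_{s+1}\big)z^i
\quad\text{for}\quad s\ge0\,.
  \]

Fix $s\ge0$, a free $R$-module $F$ of rank $a_s$, and an isomorphism $F/\fm F\cong A_s$. As
$A_1=\fm/\fm^2$, we get $\fm F/\fm^2F\cong A_1\otimes A_s$. Let $L_s$ be the quotient of
$F/\fm^2F$ by the kernel of the product map $A_1\otimes A_s\to A_{s+1}$. There is an exact
sequence
  \[
0\to A_{s+1}\to L_s\to A_s\to0
  \]
of $R$-modules, and multiplication by $x_h$ on $L_s$ induces the map $X_h\colon A_s\to A_{s+1}$.
By \eqref{eq:diff}, the connecting map obtained after tensoring with $G$ is the restriction of
$d$ to $T\otimes A_s$. Now \eqref{eq:les} reads
  \begin{equation}
    \label{eq:Ls}
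P^R_{L_s}=(a_s+a_{s+1})P^R_k-(1+z)w^{(s)}\,.
  \end{equation}
\end{chunk}

\begin{Lemma}
  \label{lem:euler}
The series $\eta_s:=a_sP^R_k-zw^{(s)}-w^{(s-1)}$ is zero for $s\gg0$, and
  \[
\sum_{s\ge0}(-z)^s\eta_s=H_A(-z)\cdot P^R_k\,.
  \]
\end{Lemma}

\begin{proof}
The equality holds in $\ZZ[[z]]$, because the terms involving the $w^{(s)}$ cancel in pairs.

The coefficient of $z^i$ in $\eta_s$ is the rank of the homology of $(T\otimes A,d)$ at
$T_i\otimes A_s$. Let $U^n$ be the subcomplex spanned by the elements
$\omega Y^{(\alpha)}\otimes a$ with $|\alpha|\le n$. On $U^n/U^{n-1}$ the map $d$ induces
$\sum_h\iota_h\otimes X_h$, so this quotient is a direct sum of copies of the Koszul complex of
$A$ on $X_1,\dots,X_e$. Koszul homology has finite rank over $k$. Hence there is an integer $r$,
independent of $n$, such that $U^n/U^{n-1}$ has no homology in $A$-degrees $s>r$. By induction,
the same is true of each $U^n$, and therefore of their union $T\otimes A$.
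\end{proof}

\begin{chunk}
  \label{ch:pfattained}
\emph{Proof of Theorem \emph{\ref{thm:attained}}.}
By \eqref{eq:Pk}, the series $P^R_k$ has no pole at $-1$. Thus $L=k$ serves when $c-q\le1$, and we
assume $c-q\ge2$.

Theorem \ref{thm:bound} gives $\gran_R(L_s)\le c-q-1$ for all $s$; suppose that each one of these
inequalities is strict. By \eqref{eq:Ls}, every $w^{(s)}$ is then a rational function whose pole
at $-1$ has order at most $c-q-1$. The same holds for every $\eta_s$, and so for
$H_A(-z)\cdot P^R_k$, because the sum in Lemma \ref{lem:euler} is finite.

On the other hand, $H_A(-z)$ has a pole of order $\dim A=e-q$ at $-1$, while $P^R_k$ vanishes
there to order exactly $e-c$. Their product has a pole of order $c-q$. This contradiction shows
that $\gran_R(L_s)=c-q-1$ holds for some $s$.
\qed
\end{chunk}

A Betti sequence is eventually polynomial precisely when its granularity is zero. Theorems
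\ref{thm:bound} and \ref{thm:attained} thus give the following characterization, obtained in
\cite[Theorem 1.4]{ASY} when $R$ is homogeneous, and when $\codim R\le4$ and $k$ is algebraically
closed.

\begin{Corollary}
For a c.i.\ local ring $(R,\fm,k)$ the following are equivalent.
  \begin{enumerate}[\quad\rm(i)]
  \item
All finite $R$-modules have eventually polynomial Betti sequences.
  \item
All finite $R$-modules annihilated by $\fm^2$ have eventually polynomial Betti sequences.
  \item
$\codim R\le\codim\qr R+1$. \qed
  \end{enumerate}
\end{Corollary}

\end{document}
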